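# Determinacy and Choice in the Axiomatic Theory of Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much determinacy is needed to axiomatize Monadic Second-Order Logic over infinite trees. Das and Riba proved that induction and comprehension become complete once the positional determinacy of parity games is added. They asked whether this addition is necessary. We show that it is, and we characterize the sets of determinacy axioms which give a complete theory. Every other such set gives an undecidable theory, and no finite set of true sentences can replace determinacy. On the positive side, determinacy can be replaced by a scheme of dependent choice which mentions neither games nor automata.

## 1. Introduction

This paper studies axiomatizations of the monadic second-order theory of the infinite tree, which is decidable by Rabin's Tree Theorem [Rab69]. The natural candidate, written MSO, consists of basic axioms on the tree structure, induction and full comprehension. Its analogue for $\omega$-words is complete [Sie70].

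For trees, completeness was announced in [DR15], but the proof of positional determinacy given there was flawed. In the corrected version [DR20], Das and Riba take determinacy as an axiom scheme and prove completeness with it. The scheme has an instance $\mathrm{PosDet}(a,b,n)$ for games with $a$ positions of Proponent and $b$ positions of Opponent at each node, and with colors $0,\dots,n$. They ask whether it is independent of MSO [DR20, §10.2]. To our knowledge this has remained open.

We answer the question and sharpen their theorem to an exact criterion. On trees with at least two directions, *a set of instances $\mathrm{PosDet}(a,b,n)$ completes MSO if and only if $\min(a,b,n)$ is unbounded on it*. In all other cases, including MSO itself, provability is undecidable. Each further color, and each further position of Proponent per node, gives a strictly stronger scheme. In particular, the true theory is not finitely axiomatizable over MSO. We also show that what MSO lacks is a choice principle: it becomes complete with a scheme of dependent choice along the tree.

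Known unprovability results for Rabin's theorem concern arithmetic with restricted comprehension [KM16]. They do not apply here, since second-order arithmetic with full comprehension proves positional determinacy. The closest earlier results are the undefinability of choice on the tree, due to Gurevich and Shelah [GS83], its pumping proof by Carayol and Löding [CL07], and the resulting games without definable winning strategies [CLNW10].

The main difficulty is to build a model containing all definable sets, and strategies for all games of limited size, while still omitting a strategy for one larger game. We place a sequence of regular games along a branch, and admit a set when a single finite-state device describes it on almost all of them. The games are constructed by diagonalization. For colors we adapt Arnold's fixed point proof [Arn99] of the strictness of the $\mu$-calculus alternation hierarchy [Bra98]. For positions we count modulo a prime.

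**Outline.** After the preliminaries of §2, we prove completeness from dependent choice in §3. The basic component of our games is constructed in §4 and iterated in §5. This gives the Henkin models of §6. Undecidability and the Main Theorem are proved in §7.

## 2. Preliminaries: MSO and Games on Infinite Trees

We fix a finite set $\Delta\supseteq\{0,1\}$ of directions.

### 2.1. The Theory MSO

MSO is the two-sorted first-order theory of [DR20, §2]. It has a sort of nodes, with root $\varepsilon$, successors $S_d$ for $d\in\Delta$ and prefix order $<$, and a sort of sets of nodes. Its axioms are first-order tree axioms, induction, and comprehension for all formulae, with parameters.

A sentence is *true* if it holds in $(\Delta^*,\mathcal P(\Delta^*))$. For $\mathcal F\subseteq\mathcal P(\Delta^*)$, the structure $(\Delta^*,\mathcal F)$ is a model of MSO as soon as it satisfies comprehension.

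### 2.2. Games

A *tree* is a map from $\Delta^*$ to a finite alphabet. It is coded in MSO by a tuple of sets, and is *regular* if these sets are regular languages.

A game of *format* $(a,b,n)$ has disjoint label sets $P,O$ of sizes $a,b\ge1$. At a position $(x,p)\in\Delta^*\times P$, Proponent ($\mathsf P$) chooses from a given non-empty set of positions $(x,o)$. At $(x,o)\in\Delta^*\times O$, Opponent ($\mathsf O$) chooses from a given non-empty set of positions $(xd,p)$. Positions have colors in $[0,n]$. Proponent wins a play if the least color occurring infinitely often is even. Games of a given format, and their positional strategies, are trees.

The sentence $\mathrm{PosDet}(a,b,n)$ of [DR20, §5.6] says that in each game of this format, from each position, one player has a winning positional strategy. For a set $I$ of formats, $\mathrm{PosDet}(I)$ is the corresponding set of sentences.

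**Theorem 2.1** ([DR20, §8.1]). *MSO together with all sentences $\mathrm{PosDet}(a,b,n)$ proves exactly the true sentences.*

**Lemma 2.2.** *If $a\le a'$, $b\le b'$ and $n\le n'$, then MSO proves $\mathrm{PosDet}(a',b',n')\to\mathrm{PosDet}(a,b,n)$.*

*Proof.* Add positions with arbitrary moves and colors, and no moves from old positions to new ones. Plays from old positions are unchanged, so winning strategies restrict to the original game. ∎

### 2.3. Classical Results

The *$k$-type* of a tree, possibly with a distinguished node, is its monadic theory up to quantifier rank $k$ in the standard semantics. We use a relational vocabulary with a root predicate, so there are finitely many $k$-types for each alphabet. We use the following facts in the metatheory.

- **(A)** Every parity game has a *solution*: a pair of positional strategies, one for each player, such that from every position one of the two is winning [EJ91, Zie98].
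- **(B)** A formula with regular parameters which is satisfied by some sets in the standard model is satisfied by regular sets [Rab72].
- **(C)** Replacing the subtrees at the nodes of an antichain by subtrees of the same $k$-types preserves the $k$-type. This is the usual composition principle (cf. [She75]), obtained by combining Ehrenfeucht–Fraïssé strategies.

## 3. A Scheme of Dependent Choice

In this Section we replace determinacy by choice. A *tile at $x$* is a set $T$ with least element $x$ such that $x\le y\le z\in T$ implies $y\in T$. Given a set $R$ containing $\varepsilon$, and $x\in R$, let $T_{R,x}$ be the set of nodes whose greatest prefix in $R$ is $x$. By induction, MSO proves that these sets partition the tree.

**Definition 3.1.** The scheme DC consists of the following, for each formula $\varphi$ with parameters:
$$\forall x\,\exists T\,\exists\vec X\subseteq T\,\big(T\text{ is a tile at }x\wedge\varphi(x,T,\vec X)\big)\ \longrightarrow\ \exists R\ni\varepsilon\ \exists\vec X\ \forall x\in R\ \varphi(x,T_{R,x},\vec X\cap T_{R,x}).$$

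All instances are true: choose a tile at the root, then one at each minimal uncovered node, and so on.

**Theorem 3.2.** *MSO + DC proves exactly the true sentences.*

By Theorem 2.1 it suffices to derive determinacy. We fix a format and reason in MSO + DC for the rest of this Section.

We use the elementary theory of plays from [DR20, §§4–5], which does not depend on determinacy. Every strategy has a play from every position. Induction holds along plays. A play belongs to a strategy if its consecutive positions follow that strategy. It is also immediate from the definitions that taking a tail of a play, or prefixing a move, gives a play with the same parity winner. All strategies in this Section are positional.

### 3.1. Uniform Strategies

A *stopped game* is a game with disjoint sets $S_{\mathsf P},S_{\mathsf O}$ of positions, called *stops*. A play containing a stop is won by the player $J$ such that its first stop is in $S_J$. Other plays are decided by parity.

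For a strategy $\sigma$ of $J$, call $(U,\sigma)$ *secure* if $\sigma$ wins from every position of $U$, and $U$ contains the $\sigma$-successors of its non-stop elements. We note two facts.

1. A strategy wins from a non-stop position iff it wins from all successors of that position under the strategy.
2. A secure pair stays secure if $\sigma$ is changed outside $U$ or at stops.

The first follows by taking tails and prefixing moves. For the second, a play of the new strategy from $U$ remains in $U$ up to its first stop, which must then lie in $S_J$. If it has no stop, it is a play of $\sigma$.

**Lemma 3.3 (Uniformization).** *Let $W$ be the set of positions of a stopped game from which $J$ has a winning strategy. Then $(W,\sigma)$ is secure for some $\sigma$.*

*Proof.* By external induction on $j\le a+b$, we find a secure $(U,\sigma)$ such that at each node, $U$ contains either all positions of $W$ or at least $j$ of them. For $j=0$ take $U=\emptyset$.

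Given $(U,\sigma)$ for $j$, let $\varphi(x,T,V,\tau)$ state the following.

- $V$ is a set of positions disjoint from $U$, and $\tau$ consists of one move from each $J$-position of $V$.
- $(U\cup V,\sigma[\tau])$ is secure, where $\sigma[\tau]$ is $\sigma$ overwritten by $\tau$.
- Each node of $T$ carrying a position of $W\setminus U$ carries a position of $V$.

Here $V$ and $\tau$ are coded by tuples of sets, a move being recorded at its source node.

We check the premise of DC. If $x$ carries no position of $W\setminus U$, take $T=\{x\}$ and $V,\tau$ empty. Otherwise take such a position $v$ and a strategy $\sigma'$ winning from it. Let $V$ be the least set which contains $v$ and contains the $\sigma'$-successors outside $U$ of its non-stop elements. Let $\tau$ be $\sigma'$ restricted to $V$, and let $T$ be the set of nodes carrying a position of $V$.

By minimality of $V$, the set $T$ is a tile at $x$, and by (1), $\sigma'$ wins from all of $V$. A play of $\sigma[\tau]$ from $V$ either enters $U$ with no earlier stop, or has its first stop in $V$, or stays in $V$ and is a play of $\sigma'$. In each case $J$ wins, so $\varphi$ holds.

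Now DC gives $R,V,\tau$. For $x\in R$, let $V_x$ be the part of $V$ on $T_{R,x}$. By (2), each $(U\cup V_x,\sigma[\tau])$ is secure. Hence $(U\cup V,\sigma[\tau])$ is secure, and it has the required property for $j+1$. ∎

### 3.2. Determinacy

We can now run the classical induction on colors (cf. [Zie98]).

*Proof of Theorem 3.2.* By external downward induction on $c\le n+1$, we show determinacy for stopped games whose non-stop positions have colors at least $c$. For $c=n+1$ all positions are stops.

Let $G$ be such a game for $c\le n$. Let $J$ be the player favored by $c$, and $\bar J$ the other player. Let $(W,\rho)$ be given by Lemma 3.3 for $\bar J$, and let $N$ be the set of non-stop positions of color $c$ outside $W$. Define $G'$ by taking $W$ as the stops of $\bar J$ and $S_J\cup N$ as those of $J$. By induction hypothesis, $G'$ is determined.

Suppose $\bar J$ wins $G'$ from $v$. Take his strategy from Lemma 3.3 and overwrite it by $\rho$ on $W$. A resulting play from $v$ either enters $W$ with no earlier stop, or has no stop and satisfies his parity condition. So $v\in W$.

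Lemma 3.3 therefore gives a strategy $\sigma$ of $J$ such that $(W^c,\sigma)$ is secure in $G'$. By (1) and (2), a $\bar J$-position of $N$ has no successor in $W$, and a $J$-position of $N$ has some successor outside $W$. Redefine $\sigma$ on $N$ to select the first such successor, in a fixed order on directions and labels. This preserves security in $G'$.

A play of $\sigma$ from $W^c$ now stays in $W^c$ up to its first stop of $G$, which thus lies in $S_J$. If there is no such stop and color $c$ occurs cofinally, then $J$ wins. Otherwise some tail has no stop of $G'$, and $J$ wins by security. Hence $G$ is determined. Taking $c=0$ and no stops gives PosDet. ∎

## 4. Game Contexts

We now return to ordinary mathematics. **Throughout §§4–6 we fix $w,n\ge1$, and call a format $(a,b,m)$ *small* if $\min(a,b)<w$ or $m<n$.** Note that $(1,1,0)$ is always small.

The goal of this Section is a game with Boolean inputs whose winner cannot be recovered from finitely many regular games of small format.

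### 4.1. Values and Tests

A *context* $C$ consists of an antichain $H(C)\subseteq\Delta^+$ of *holes* and a labeling of the nodes with no prefix in $H(C)$. For $A\subseteq H(C)$, the context $C[A;L,L']$ is obtained by plugging $L$ into the holes in $A$ and $L'$ into the other holes. We write $CL$ when all holes receive $L$, and $C^\omega$ for the tree with $C^\omega=CC^\omega$. These operations preserve regularity when $A$ is regular.

Let $G$ be a context labeled as a game of format $(a,b,m)$, and put $\mathbb V=\mathcal P(P\times[0,m])$. A *payoff* is a map $Y:H(G)\to\mathbb V$. The *value* $G(Y)\in\mathbb V$ consists of the pairs $(p,c)$ such that Proponent wins from $(\varepsilon,p)$ under the following rules:

- Infinite plays are decided by parity.
- A play reaching $(x,p')$, with $x$ a hole, ends there. She wins it iff $(p',c')\in Y(x)$, where $c'$ is the minimum of $c$ and the colors seen.

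Strategies may use memory here. By restricting and concatenating strategies we obtain the *cutting principle*: the value is unchanged if the subcontexts at an antichain are replaced by holes, with their values as payoffs.

**Definition 4.1.** A *test* of format $(a,b,m)$ on an antichain $H$ is a map $A\mapsto G(Y_A)$ on subsets of $H$. Here $G$ is a regular context of that format with holes $H$, two regular payoffs $Y^+,Y^-$ are given, and $Y_A$ is $Y^+$ on $A$ and $Y^-$ elsewhere.

### 4.2. Gadgets

A *gadget* is a regular context of format $(w,4^w-1,n)$ of the following form. We have $P=\{1,\dots,w\}$, and $O$ consists of the non-empty subsets of $\{0,1\}\times P$, called *clauses*. Each position $(x,o)$ has color $n$, and its moves lead to the positions $(xd,p)$ with $(d,p)\in o$. Plays start at $(\varepsilon,1)$, and we require that they can reach holes only with label $1$.

Let $Q(C)$ be the set of those $A\subseteq H(C)$ such that Opponent can force either an infinite play won by him, or a hole in $A$. This family is upward closed. If $L$ is obtained by plugging a gadget $L_x$ into each hole $x$ of $C$, then cutting gives
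$$A\in Q(L)\iff\big\{x\in H(C):\{y:xy\in A\}\in Q(L_x)\big\}\in Q(C).\tag{4.1}$$
Call $C$ *won* if $\emptyset\in Q(C)$, and *neutral* if $\emptyset\notin Q(C)$ and $H(C)\in Q(C)$.

**Definition 4.2.** A gadget $C$ *resists* a format if, given finitely many tests of that format on $H(C)$, there are regular sets $A\notin Q(C)$ and $B\in Q(C)$ on which each of the tests takes equal values.

A gadget which resists some format is neutral.

**Proposition 4.3.** *There is a gadget $E$, with initial position of color $0$, which resists all small formats.*

We treat colors and labels separately.

### 4.3. Few Colors

**Lemma 4.4.** *Some gadget $E_0$ resists all formats $(a,b,m)$ with $m<n$.*

*Proof.* A *binary game* is a map $g:\{0,1\}^*\to\{\mathsf P,\mathsf O\}\times[0,n]$, giving each node an owner and a color.

The gadget $E_0$ uses only label $1$ and proceeds in rounds. In a round, Opponent announces a letter $(J,c)$ through a fixed finite tree of binary choices. Proponent then either exits to a hole or accepts. If she accepts, color $c$ is visited, player $J$ picks a direction in $\{0,1\}$, and a new round begins. All other positions have color $n$.

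A hole $x$ determines the word $u(x)$ of directions picked in completed rounds, and the last announced letter $\ell(x)$. Put
$$\mathrm{code}(g)=\{x:\ell(x)=g(u(x))\}.$$
With this target set, a false announcement loses for Opponent, and exiting after a correct one loses for Proponent. So $\mathrm{code}(g)\in Q(E_0)$ iff Opponent wins $g$.

Suppose that finitely many tests with $m<n$ distinguish every $A\notin Q(E_0)$ from every $B\in Q(E_0)$, regular or not. Then "$A\notin Q(E_0)$" is a positive Boolean combination of statements of the forms $(p,c)\notin G(Y_A)$ and $(p,c)\in G(Y_A)$. Each of these says that Opponent wins some game with colors in $[0,n]$. For the first form this is determinacy. For the second, exchange the players and add $1$ to the colors used for infinite plays.

Unfold these games and combine them by initial moves. We get a finitely branching game tree which Opponent wins iff $A\notin Q(E_0)$. Only the winners at its leaves depend on $A$, each through the membership of one hole.

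Make this tree binary, by inserting nodes of color $n$ and duplicating subtrees. Replace each leaf depending on a hole $x$ by a full binary tree. A node $u$ of that tree gets color $1$ if its total depth $|u|$ exceeds $|x|$ and the leaf was won by Opponent. Otherwise it gets color $0$.

The resulting binary game $g_A$ is won by Opponent iff $A\notin Q(E_0)$, and $g_A(u)$ depends only on the elements of $A$ shorter than $u$. Since $|u(x)|\le|x|$, recursion on length defines a set $A$ with $A=\mathrm{code}(g_A)$. Then $A\in Q(E_0)$ iff $A\notin Q(E_0)$, a contradiction.

So the tests agree on some $A\notin Q(E_0)$ and $B\in Q(E_0)$. This is a monadic property of $(A,B)$ with regular parameters, and (B) gives regular witnesses. ∎

### 4.4. Few Labels

Let $\nu(a)=\binom a{\lfloor a/2\rfloor}$. The *$c$-th slice* of $V\subseteq P\times[0,m]$ is $\{p:(p,c)\in V\}$. A map between such sets is *triangular* if slice $c$ of its output depends only on the slices $c'\le c$ of its input.

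**Lemma 4.5.** *Let $F$ be a monotone triangular self-map of $\mathcal P(P\times[0,m])$, and let $q>\nu(|P|)$ be prime. Then no cycle of $F$ has length divisible by $q$.*

*Proof.* A cycle of a monotone map is an antichain. By Sperner's theorem, cycles of monotone self-maps of $\mathcal P(P)$ thus have length less than $q$.

Let $V$ lie on a cycle of $F$, and suppose $F^t$ fixes its slices below $c$, where $q\nmid t$. Under iteration of $F^t$, slice $c$ evolves periodically by a monotone self-map of $\mathcal P(P)$. So for some $t'<q$, the map $F^{tt'}$ also fixes slice $c$. We conclude by induction on $c$. ∎

**Lemma 4.6.** *If $w\ge2$, some gadget $E_1$ resists all formats $(a,b,m)$ with $\min(a,b)<w$.*

*Proof.* There is a prime $q$ with $\nu(w-1)<q\le\nu(w)$. For $w=2,\dots,7$ take $2,3,5,7,11,23$. For larger $w$, use $\nu(w)\ge\frac32\nu(w-1)$ and the existence of a prime between $t$ and $6t/5$ for $t\ge25$ [Nag52].

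Choose distinct sets $U_t\subseteq\{1,\dots,w\}$ of size $\lfloor w/2\rfloor$, for $t\in\mathbb Z/q$, with $1\in U_0\setminus U_1$. The monotone map $\pi(U)=\bigcup\{U_{t+1}:U_t\subseteq U\}$ sends $U_t$ to $U_{t+1}$. For $W\subseteq\{0,1\}\times\{1,\dots,w\}$, put $W_0=\{p:(0,p)\in W\}$ and
$$\beta_p(W)\ :\iff\ \big((1,1)\in W\wedge p\in W_0\big)\ \vee\ \big((1,2)\in W\wedge p\in\pi(W_0)\big).$$

*The gadget.* The holes of $E_1$ are the words $0^i10$ and $0^i11$. At node $0^i1$, label $1$ is forced to the former hole, and all other labels to the latter.

The position $(0^i,p)$ has color $1$ if $p\in U_0$, and color $0$ otherwise. There Proponent may pick any clause which meets all sets satisfying $\beta_p$. Since $\beta_p$ is monotone and non-constant, Opponent can force the next pair $(d,p')$ into $W$ iff $\beta_p(W)$ holds.

Consider a set $A$ containing exactly one of $0^i10$ and $0^i11$ for each $i$. Call $i$ a *step* if $0^i11\in A$, and suppose there are exactly $j<\infty$ steps.

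Beyond the last step, Opponent wins from $(0^i,p)$ iff $p\in U_0$. Indeed, he can always move into $\{(0,p),(1,1)\}$, and Proponent can always pick the clause $\{(0,p),(1,2)\}$. So either player can ensure that the label remains $p$ unless the play ends in that player's favor.

Going back towards the root, the set of labels winning for Opponent is transformed by $\pi$ at steps and is unchanged elsewhere. At the root it is $U_{j\bmod q}$. Hence $A\in Q(E_1)$ if $j\equiv0$, and $A\notin Q(E_1)$ if $j\equiv1\pmod q$.

*The tests.* Consider finitely many tests of a format with $\min(a,b)<w$. By regularity there are $s,\ell\ge1$ such that their contexts and payoffs look the same from $0^s$ and from $0^{s+\ell}$. Let $A_j$ be the regular set whose steps are $s,s+\ell,\dots,s+(j-1)\ell$.

Fix one test, and let $V_j$ be the value at $0^s$ for the input $A_j$. By cutting, $V_j$ determines the result of the test, and $V_{j+1}=F(V_j)$ for a monotone triangular map $F$ independent of $j$.

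If $a<w$, Lemma 4.5 shows that $(V_j)$ has an eventual period prime to $q$. If $b<w$, factor $F=F_1F_2$ through the values of Opponent's positions at $0^s$, which form a subset of $O\times[0,m]$. Both factors are monotone and triangular. Lemma 4.5 applied to $F_2F_1$ gives the same conclusion.

The tests thus have a common eventual period prime to $q$. By the Chinese Remainder Theorem they agree on $A_j$ and $A_{j'}$ for some large $j\equiv1$ and $j'\equiv0\pmod q$. ∎

*Proof of Proposition 4.3.* If $w=1$, put $E_1=E_0$. Let $E$ begin with a position of color $0$ where Proponent chooses between $E_0$ and $E_1$. Given a small format, one of the two components resists it.

Consider only sets containing all holes of the other component. Their membership in $Q(E)$ is decided by the resisting component. By cutting, each test on these sets is determined by a test on that component. The result follows. ∎

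## 5. A Sequence of Games

We now iterate $E$ to obtain games $Z_i$ won by Opponent. On these games, finite-state descriptions will suffice for definable sets and for solutions of small games, but not for Opponent's winning strategies.

### 5.1. Blocks and Transducers

A *transducer* $M$ is a finite deterministic top-down automaton with output. Its state and the input letter at a node determine the output letter there and the states at the successors. We write $M_r(t)$ for its output on the tree $t$ when started in state $r$. Transducers are closed under products and composition.

A *block tree* over a pair of gadgets $(D,K)$ is obtained from a copy of $D$ or $K$ by plugging a copy of $D$ or $K$ into each hole, and so on forever. The copies are its *blocks*. Its *marking* labels the root of each block by its kind, and all other nodes by a blank.

A gadget is *built from* $(D,K)$ if it is obtained from $D$ and $K$ by finitely many operations $C[A;L,L']$ with $A$ regular. It comes with a regular decomposition into blocks, with boundedly many blocks along each branch. If $D',K'$ are built from $(D,K)$, every block tree over $(D',K')$ is also one over $(D,K)$. By regularity, a transducer computes its $(D,K)$-marking from its $(D',K')$-marking.

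Call $(D,K)$ *proper* if $K$ is won and $D=CE$ for a neutral gadget $C$ with initial color $0$. Then $D$ is neutral by (4.1).

### 5.2. Refinement

Opponent's moves are the same in all gadgets. So a positional strategy for him in a block tree is just a tree whose letters select an element from each clause.

**Lemma 5.1 (Refinement).** *Let $(D,K)$ be proper, and let $M$ be a transducer on $(D,K)$-markings whose outputs are either games of a small format or strategies of Opponent. There is a proper pair $(D',K')$ built from $(D,K)$ with the corresponding property below. Here $t$ ranges over block trees over $(D',K')$, with $(D',K')$-marking $\mu'$ and $(D,K)$-marking $\mu$.*

1. *In the case of games, there is a transducer $M'$ such that for all $t$ and $r$, some $M'_{r'}(\mu')$ is a solution of $M_r(\mu)$.*
2. *In the case of strategies, no $M_r(\mu)$ is winning in $t$ from $(\varepsilon,1)$.*

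*Proof.* Write $D=CE$. For regular $A\subseteq H(E)$ put
$$L_A=C\,E[A;KD,D]=\big(C\,E[A;KC,C]\big)E.$$
This gadget is built from $(D,K)$. By (4.1), $(L_A,L_B)$ is proper whenever $A\notin Q(E)$ and $B\in Q(E)$. In both cases we take $(D',K')$ of this form. Let $R$ be the state set of $M$.

*Proof of (1).* Let $L$ be built from $(D,K)$, let $r\in R$ and let $Y:R\to\mathbb V$. Write $M_r(L)$ for the game context output on $L$. Let $\mathrm{val}(L,r,Y)$ be its value when each hole reached in state $r'$ has payoff $Y(r')$.

Each pair $(r,Y)$ defines a test on $H(E)$. Its context is the output of $M$ from $r$ on a blank copy of $E$. At a hole reached in state $r'$, its payoffs are $Y^+=\mathrm{val}(KD,r',Y)$ and $Y^-=\mathrm{val}(D,r',Y)$. Take $A,B$ from Proposition 4.3 for these finitely many tests. By cutting,
$$\mathrm{val}(D',r,Y)=\mathrm{val}(K',r,Y)\qquad\text{for all }r,Y.\tag{5.1}$$

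Form an arena from the disjoint union of all $M_r(D')$ and $M_r(K')$, together with *junctions* $(r,p)\in R\times P$ of maximal color. A move to a hole with state $r$ and label $p$ is redirected to the junction $(r,p)$. From there one can move to the position $(\varepsilon,p)$ of either $M_r(D')$ or $M_r(K')$. By regularity, identifying equal subcontexts (with their states at holes) makes this arena finite. Let $G_{\mathsf P}$ and $G_{\mathsf O}$ be the games on it in which the junctions belong to Proponent and to Opponent respectively.

**Claim.** *If Proponent wins $G_{\mathsf P}$ from a vertex, she wins $G_{\mathsf O}$ from it.*

*Proof of Claim.* Let $\sigma$ be her strategy in a solution of $G_{\mathsf P}$. Consider a junction $(r,p)$ from which $\sigma$ wins. Let $Y_{r,p}(r')$ consist of the pairs $(p',c)$ such that some play of $\sigma$ from $(r,p)$ has $(r',p')$ as its next junction, with least color $c$ on the way.

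In the block selected by $\sigma$, she wins from label $p$ for the payoff $Y_{r,p}$. By (5.1) she can do so in either block. In $G_{\mathsf O}$ she follows $\sigma$ up to the first junction, and then uses these strategies one after another.

A resulting play with finitely many junctions is won by her. For any other resulting play, concatenating segments of plays of $\sigma$ gives a play of $\sigma$ with the same junctions and the same least colors between consecutive junctions. The two plays have the same winner. This proves the Claim.

Take Proponent's strategy from a solution of $G_{\mathsf O}$, and Opponent's strategy from a solution of $G_{\mathsf P}$. By the Claim, from each vertex one of them wins, whatever is chosen at the junctions. Plays of $M_r(\mu)$ project to the finite arena, so these strategies induce a solution of $M_r(\mu)$. A transducer reading $\mu'$ tracks this projection and outputs the solution.

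*Proof of (2).* Let $\sigma_r$ be the strategy output from $r$ on a blank copy of $E$. Let $S_r$ be the regular set of holes reached by its plays.

The condition $S_r\subseteq A$ is computed by a test of format $(1,1,0)$: Opponent moves freely, and wins only at holes of $S_r\setminus A$. So there are regular $A\notin Q(E)$ and $B\in Q(E)$ such that $S_r\subseteq A$ iff $S_r\subseteq B$, for all $r$. No $\sigma_r$ witnesses $B\in Q(E)$, since it would also witness $A\in Q(E)$.

We construct a play of $M_r(\mu)$ won by Proponent. In a neutral gadget, every strategy of Opponent has a play which is won by Proponent or reaches a hole. This applies to blocks $D'$. It also applies to the strategy output on a block $K'=C\,E[B;KD,D]$. Indeed, unless she wins on the way, Proponent can cross $C$, then reach a hole of $E$ outside $B$, and then cross $D$.

So either she wins within some block, or the play crosses infinitely many blocks. Each of them begins with color $0$, so she wins in that case too. ∎

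### 5.3. The Construction

A *rule* is a pair $(l,M)$, where $l\in\mathbb N$ and $M$ is a transducer on markings. There are countably many rules whose outputs are small games or strategies of Opponent. List them, with repetitions allowed, so that the $j$-th has $l\le j$.

We define proper pairs $(D_j,K_j)$, each built from the previous one. Let $D_0=EE$, and let $K_0$ be a won gadget without holes. At stage $j$, take the $j$-th rule $(l,M)$ and precompose $M$ with the transducer from $(D_j,K_j)$-markings to $(D_l,K_l)$-markings. Lemma 5.1 gives a pair $(D',K')$, and we put
$$D_{j+1}=(D')^{(j+1)!},\qquad K_{j+1}=D_{j+1}K'.\tag{5.2}$$
This pair is proper by (4.1).

Let $Z_i=K_i^\omega$. Since $K_i$ is won, Opponent wins $Z_i$ from $(\varepsilon,1)$. For $l\le i$, let $\mu_{l,i}$ be the $(D_l,K_l)$-marking of $Z_i$. A rule $(l,M)$ *produces $s$ at $i$* if $i\ge l$ and $s=M_r(\mu_{l,i})$ for some state $r$.

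**Proposition 5.2.** *Some rule produces $Z_i$ at every $i$. Moreover, for every rule $\mathcal R$ the following hold.*

1. *If $\mathcal R$ outputs games of a small format, some rule produces, at all large $i$, a solution of each game produced by $\mathcal R$ at $i$.*
2. *At all large $i$, the rule $\mathcal R$ produces no strategy of Opponent winning $Z_i$ from $(\varepsilon,1)$.*
3. *For each $k$, some rule produces, at all large $i$, the characteristic function of every set defined by a formula $\varphi(x)$ of rank $k$ in a tree produced by $\mathcal R$ at $i$. Definability here refers to the standard semantics.*

*Proof.* The first assertion holds because $D_0$ and $K_0$ are regular. Items (1) and (2) follow from Lemma 5.1, since for $i>j$ the tree $Z_i$ is a block tree over the pair $(D',K')$ of stage $j$.

For (3), let $\mathcal R=(l,M)$. To a block tree over $(D_l,K_l)$ with marking $\mu$, assign as its *profile* the tuple of the $k$-types of all the trees $M_r(\mu)$. The set $\Theta$ of profiles is finite. By (C), each gadget $L$ built from $(D_l,K_l)$ induces a map $\hat L:\Theta\to\Theta$: plugging trees of profile $\theta$ into all holes of $L$ gives a tree of profile $\hat L\theta$. For $j\ge l$ put
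$$\Theta_j=\{\theta:\hat D_j\theta=\hat K_j\theta=\theta\}.$$
Every gadget built from $(D_j,K_j)$ fixes each element of $\Theta_j$. So these sets increase with $j$. Fix $j$ from which they are constant.

Let $i>\max(j,|\Theta|)$, and let $\theta_i$ be the profile of $Z_i$. Since $Z_i=K_iZ_i$, we have $\hat K_i\theta_i=\theta_i$. By (5.2), $\theta_i$ is thus in the image of $\hat D_i$. This map is idempotent, being an $i!$-th power. Hence $\theta_i\in\Theta_i=\Theta_j$. By induction from the holes of $K_i$ towards its root, *every subtree of $Z_i$ at the root of a $(D_j,K_j)$-block has profile $\theta_i$*.

Now let $s=M_r(\mu_{l,i})$. By (C), the letter $s(x)$ and the $k$-types of the immediate subtrees at $x$ are determined by three data:

- the profile $\theta_i$;
- the state of $M$ at $x$;
- the subcontext at $x$ of the current $(D_j,K_j)$-block, with its $(D_l,K_l)$-marking.

These data range over a finite set independent of $i$. So one transducer computes them from $\mu_{j,i}$, with $\theta_i$ and $r$ stored in its initial state.

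A second transducer then computes the $k$-type of $(s,x)$. Indeed, by (C), each step from a node $y$ to $yd$ induces a map from pointed types at $yd$ to pointed types at $y$. This map depends only on $d$, $s(y)$ and the types of the other immediate subtrees. The transducer composes these maps along the path to $x$. It applies the result to the type of the subtree at $x$ pointed at its root, which is also determined by the data above.

A set defined in rank $k$ is specified by a set of pointed $k$-types. There are finitely many of those, so this choice too can be stored in the initial state. ∎

## 6. Henkin Models

Let $\mathcal I$ be a proper ideal on $\mathbb N$ containing the finite sets. The *$i$-th cone* is $0^i1\Delta^*$.

**Definition 6.1.** A tree $s$ is *admissible* if there is a rule which, for all $i$ outside some set in $\mathcal I$, produces at $i$ the subtree of $s$ rooted at $0^i1$. The structure $\mathfrak M(\mathcal I)$ has nodes $\Delta^*$, and its sets are those with admissible characteristic function.

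Two rules can be brought to a common level $l$ and run in parallel. So a tree is admissible iff all the sets coding it are. Admissibility is unaffected by arbitrary changes outside the cones or within finitely many cones. In particular, finite sets and subsets of a branch are admissible.

**Lemma 6.2.** *$\mathfrak M(\mathcal I)$ is a model of MSO.*

*Proof.* We verify comprehension. Let $X$ be defined in $\mathfrak M(\mathcal I)$ by a relational formula $\varphi(x)$ of rank $k$. We may assume that its parameters are sets, combined into one admissible tree $s$. Let $s_i$ be the subtree of $s$ at $0^i1$.

Suppose that $(s_i,x)$ and $(s_i,y)$ have the same $k$-type in the standard semantics. Then Duplicator wins the $k$-round Ehrenfeucht–Fraïssé game between $(\mathfrak M(\mathcal I),s,0^i1x)$ and $(\mathfrak M(\mathcal I),s,0^i1y)$. She copies moves outside the $i$-th cone, and uses her winning strategy for $s_i$ inside it. Her set moves are admissible, since they differ from Spoiler's only within one cone.

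So on every cone, $X$ is a union of classes of pointed $k$-types of $s_i$. It is thus definable in $s_i$ in rank $k$ in the standard semantics. By Proposition 5.2(3), $X$ is admissible. ∎

The formulae of [DR20, §5] expressing that a given strategy is winning have their standard meaning in $\mathfrak M(\mathcal I)$. They use set quantifiers for two purposes. First, reachability of a position $v$ is defined through the predecessor-closed sets containing $v$, and the least such set is finite. Second, they quantify over plays, and every play lies along a branch. In both cases the relevant sets are admissible.

**Lemma 6.3.** *$\mathfrak M(\mathcal I)$ satisfies PosDet for every small format.*

*Proof.* Take any solution of a given admissible game of small format. By Proposition 5.2(1), one rule produces solutions of its restrictions to the cones, for all $i$ outside a set in $\mathcal I$. Replace the solution by these on the corresponding cones. The result is admissible. It is still a solution, because a play never leaves a cone and parity ignores finite prefixes. ∎

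Let $Z$ be the following game of format $(w,4^w-1,n)$, with Opponent's positions as in gadgets. At each node $0^i$, Proponent's positions have color $1$, and she chooses direction $0$ or $1$, with next label $1$. The subtree at $0^i1$ is $Z_i$. The game $Z$ is admissible, and in the standard model Opponent wins it from $(\varepsilon,1)$.

**Lemma 6.4.** *A set $S\subseteq\mathbb N$ belongs to $\mathcal I$ iff Opponent has an admissible positional strategy in $Z$ which wins from all positions $(0^i1,1)$ with $i\in S$.*

*Proof.* If $S\in\mathcal I$, use winning strategies on the cones indexed by $S$, and a constant selection from clauses elsewhere. Conversely, by Proposition 5.2(2), an admissible strategy wins on only finitely many of the cones where it is produced by its rule. ∎

Let $T_{w,n}$ be MSO together with all $\mathrm{PosDet}(a,b,m)$ such that $\min(a,b)<w$ or $m<n$.

**Theorem 6.5 (Independence).** *For all $w,n\ge1$,*
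$$T_{w,n}\nvdash\mathrm{PosDet}(w,4^w-1,n).$$
*In particular, MSO does not prove $\mathrm{PosDet}(1,3,1)$.*

*Proof.* By Lemmas 6.2 and 6.3, $\mathfrak M(\mathcal I)\models T_{w,n}$. From $(\varepsilon,1)$ in $Z$, Proponent has no winning strategy at all. Opponent has no admissible one, by Lemma 6.4 with $S=\mathbb N$. ∎

## 7. Complete and Incomplete Fragments

We can now state our main result.

**Theorem 7.1 (Main Theorem).** *For every set $I$ of formats, the following are equivalent.*

1. *$\mathrm{MSO}+\mathrm{PosDet}(I)$ is complete.*
2. *$\mathrm{MSO}+\mathrm{PosDet}(I)$ proves all instances of DC.*
3. *Provability in $\mathrm{MSO}+\mathrm{PosDet}(I)$ is decidable.*
4. *The numbers $\min(a,b,n)$, for $(a,b,n)\in I$, are unbounded.*

The remaining ingredient is undecidability, for which we use the freedom in the choice of $\mathcal I$.

### 7.1. Undecidability

We compare sequences through the sets on which they are bounded, an idea used by Bojańczyk, Parys and Toruńczyk for MSO+U [BPT16]. We also use Trakhtenbrot's theorem in the following form (see [BGG97]). In first-order logic with one binary relation, no recursive set contains all valid sentences and excludes all sentences with a finite countermodel.

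**Theorem 7.2.** *Let $T$ be a theory in the language of MSO whose axioms are provable in some $T_{w,n}$. Then provability in $T$ is undecidable.*

*Proof.* Identify $\mathbb N$ with $0^*$. All its subsets are admissible. By Lemma 6.4, one fixed formula with parameter $Z$ defines $\mathcal I$ in every $\mathfrak M(\mathcal I)$. We show that fixed formulae with parameters interpret any finite directed graph in a suitable $\mathfrak M(\mathcal I)$.

Let the vertices be $1,\dots,t$. Choose a list $v_1,\dots,v_\ell$ containing every vertex, and a set $J\subseteq[1,\ell-1]$, such that the edges are exactly the pairs $(v_j,v_{j+1})$ with $j\in J$. Cut $\mathbb N$ into consecutive intervals of length $\ell+1$, indexed bijectively by tuples $e\in\mathbb N^t$. Write $\langle e,0\rangle,\dots,\langle e,\ell\rangle$ for the elements of interval $e$.

Let $\forall^*$ mean "for almost all" with respect to a fixed non-principal ultrafilter on $\mathbb N$. Define a non-principal ultrafilter on $\mathbb N^t$ by
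$$S\in\mathcal U\iff\forall^*e_1\cdots\forall^*e_t\ (e\in S).$$
If $S\in\mathcal U$ and $v<v'$, then $S$ has a subset on which $e_v$ is constant and $e_{v'}$ is unbounded. To find it, fix suitable $e_1,\dots,e_{v'-1}$ successively, and let the remaining coordinates vary.

Let $X\in\mathcal I$ iff
$$\{e:\langle e,0\rangle\in X\}\notin\mathcal U\quad\text{and}\quad\{e_{v_j}:\langle e,j\rangle\in X,\ j\ge1\}\text{ is bounded}.$$
This is a proper ideal containing the finite sets. As further parameters take the set of all $\langle e,0\rangle$, and the set $X_J$ of all $\langle e,j\rangle$ with $j\in J$. We represent sets of intervals by their first elements, so that $\mathcal U$ is definable.

A *section* is a set $\{\langle e,f(e)\rangle:e\in\mathbb N^t\}$ with $f$ taking values in $[1,\ell]$. The function $f$ has some constant value $j$ on a set in $\mathcal U$, and we say that the section *names* $v_j$. For sections $X,X'$, write $X\approx X'$ if
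$$\exists S\in\mathcal U\ \ \forall S'\subseteq S\ \ \big(X{\restriction}S'\in\mathcal I\iff X'{\restriction}S'\in\mathcal I\big),$$
where ${\restriction}S'$ is restriction to the intervals in $S'$.

This holds iff $X$ and $X'$ name the same vertex. If they do, take for $S$ a set on which both functions are constant. If they do not, intersect any $S\in\mathcal U$ with such a set and apply the property of $\mathcal U$ above.

Finally, there is an edge from the vertex named by $X$ to that named by $X'$ iff some section $Y\subseteq X_J$ satisfies $Y\approx X$ and $Y+1\approx X'$. None of these definitions depends on the graph.

Given a first-order sentence $\psi$, let $\psi^*$ say that for all parameters for which these formulae define a non-empty quotient graph, that graph satisfies $\psi$. If $\psi$ is valid, then $\psi^*$ is provable by logic alone. If $\psi$ has a finite countermodel, then $\psi^*$ fails in some $\mathfrak M(\mathcal I)$, which is a model of $T$. So $\{\psi:T\vdash\psi^*\}$ is not recursive. ∎

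### 7.2. Proof of the Main Theorem

*Proof of Theorem 7.1.* Items (1) and (2) are equivalent by Theorem 3.2, since all axioms involved are true.

If (4) holds, Lemma 2.2 gives all instances of PosDet. By Theorem 2.1 the theorems are then exactly the true sentences. This gives (1), and (3) follows from Rabin's Tree Theorem.

If (4) fails, then $\mathrm{PosDet}(I)\subseteq T_{w,w}$ for some $w$. So (1) fails by Theorem 6.5, and (3) fails by Theorem 7.2. ∎

**Corollary 7.3.** *Every extension of MSO by finitely many true sentences is incomplete and undecidable.*

*Proof.* By Theorem 2.1 these sentences follow from finitely many instances of PosDet, hence from some $T_{1,n}$. Apply Theorems 6.5 and 7.2. ∎

Write $\mathrm{PosDet}(w,*,n)$ for the scheme of all $\mathrm{PosDet}(w,b,n)$ with $b\ge1$. The only implications between these schemes are the obvious ones.

**Corollary 7.4.** *Let $w,n\ge1$. Over MSO, a family of schemes $\mathrm{PosDet}(w',*,n')$ proves $\mathrm{PosDet}(w,*,n)$ iff one of its members has $w'\ge w$ and $n'\ge n$.*

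*Proof.* If there is such a member, use Lemma 2.2. Otherwise the family is contained in $T_{w,n}$, and Theorem 6.5 applies. ∎

## 8. Conclusion

We have shown that the determinacy scheme of Das and Riba is independent of induction and comprehension. A subscheme remains complete exactly when its formats are cofinal, and the whole scheme is equivalent over MSO to dependent choice along the tree.

### 8.1. The functional theory

The system FSO of [DR20] and MSO interpret each other faithfully, and each closed FSO formula is provably equivalent to the translation of an MSO sentence [DR20, §3.6]. Our completeness and independence results therefore hold over FSO as well, for closed instances of PosDet.

### 8.2. Individual instances

Corollary 7.4 leaves the number of Opponent's labels unrestricted. We have not determined all implications between single sentences $\mathrm{PosDet}(a,b,n)$, nor tried to minimize the number $4^w-1$ in Theorem 6.5.
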